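\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\reg}{\mathcal{O}}
\newcommand{\mh}{\hat{\mu}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{listprop}[thm]{List of properties}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the dual of the equivariant motivic nearby fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
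\keywords{Motivic nearby fiber, duality, equivariant Grothendieck group}
\subjclass{14E18, 14L30, 32S30}

\begin{abstract}
We prove that the motivic nearby cycle morphism commutes with duality for actions of arbitrary linear algebraic groups, which answers a question of Bittner. The identity holds without inverting the class of the affine line and without identifying linear actions of the group with trivial ones. It comes from a stronger fact: the motivic nearby fiber, with its monodromy, is the difference of two smooth varieties which are projective over the zero locus.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a function with zero locus $X_0$ on a smooth $d$-dimensional variety $X$ in characteristic zero. The motivic nearby fiber $\psi_f$ of Denef and Loeser \cite{DL} is a virtual variety over $X_0$ with an action of $\mh=\varprojlim\mu_n$. Bittner \cite[Theorem 6.1]{Bi2} proved that its relative dual is
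\[
\D\psi_f=\LL^{1-d}\psi_f ,
\]
where $\LL$ is the class of the affine line. She extended $\psi_f$ to a nearby cycle morphism $\Psi_f$ satisfying $\D\Psi_f=\LL\Psi_f\D$. She also defined $\Psi_f$ for certain actions of finite groups, and left open how it is related to duality in that case \cite[Section 8]{Bi2}. In her Grothendieck groups $\LL$ is inverted and every representation has the class of a trivial one, so fixed loci are forgotten.

We prove the duality for any action of any linear algebraic group $G$, and we make neither simplification. The idea is to keep track of the tangent bundle where one usually keeps track of the dimension. Our group $\K^G_S$ is generated by pairs $[Y,V]$ of a smooth $G$-variety $Y$ over $S$ and an equivariant vector bundle $V$ on $Y$. When a subvariety is cut out, its normal bundle is added to $V$. We construct an involution $\DD$ of $\K^G_S$ which, for $Y$ projective over $S$, sends $[Y,V]$ to the total space of $V$. We also construct $\Psi_f$ on these groups. The main result, Theorem~\ref{main}, says that
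\[
\DD\Psi_f=\Psi_f\DD\qquad\text{and}\qquad\psi_f=[Z^+]-[Z^-],
\]
where $Z^+$ and $Z^-$ are smooth $G\times\mh$-varieties of dimension $d-1$, projective over $X_0$. If we forget the bundles and invert the classes of representations, we obtain
\[
\D\psi_f=\LL\cdot\LL^{-T_X}\,\psi_f ,
\]
where $\LL^{T_X}$ is the class of the tangent bundle (Corollary~\ref{local}). A further quotient gives Bittner's theorem and the answer to her question (Corollary~\ref{question}).

Besides the scissor relations we use relations of two kinds. The first kind ignores extensions of bundles. It follows from the scissor relations if the identity component $G^0$ is a torus, in particular if $G$ is finite. For every other $G$ we show that duality fails without it. The second kind concerns only the monodromy, and we show that without it there is no nearby fiber. We do not treat the functional equations for zeta functions in \cite{Bi2}.

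The closest earlier work is the following. Nicaise and Shinder \cite{NS} constructed the motivic volume without inverting $\LL$, and Nicaise and Ottem \cite{NO} lifted it to a Grothendieck group graded by dimension. This graded group is our $\K^G_S$ for trivial $G$, and in that case $\DD$ is due to Burke \cite{Bur}. His gluing morphism recovers the volume and preserves the span of smooth proper classes. So for trivial $G$, and with the monodromy forgotten, Theorem~\ref{main} is essentially contained in his work. Kresch and Tschinkel \cite{KT} record normal representations in their equivariant Burnside groups, and use punctured normal bundles to specialize birational types with a finite group action. The computation in Lemma~\ref{blowup} is of the same kind as theirs. Grothendieck rings of varieties with equivariant bundles also occur in \cite{GZ}, and nearby cycles for varieties mapping to a stack in \cite{Bu}. The use of weak factorization goes back to \cite{Bi1} for the duality and to \cite{PS} for the nearby fiber. Our treatment of the boundary follows \cite{GLM}. The twist by the tangent bundle and the relation for affine bundles are modeled on equivariant motivic homotopy theory \cite{Ho}.

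\subsection*{Conventions}
We fix a field $k$ of characteristic zero and a linear algebraic group $G$ over $k$, which need not be connected or reductive. Varieties are reduced and quasi-projective (but see Remark~\ref{glue}), so proper morphisms are projective. They need not be connected or equidimensional. Varieties carry a $G$-action, and morphisms, subvarieties, bundles and functions are equivariant, unless the context says otherwise. We use one letter for a vector bundle $W$, its total space and its pullbacks. We write $W^\times$ for the complement of the zero section and $\PP(W)$ for the bundle of lines. Pullbacks of $f$ are again called $f$. The zero locus of $f$ on $Y$ is $Y_0$, and a morphism $p$ induces $p_0$ on zero loci.

By Sumihiro's theorem \cite{Su} every smooth variety embeds equivariantly into $\PP(R)$ for some representation $R$ (for disconnected $G$, take the norm of a $G^0$-linearized ample bundle). Consequently, every vector bundle on it is a quotient of $R'\otimes\reg(-N)$ for some representation $R'$ and some $N\ge0$.

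\section{Equivariant Grothendieck groups with normal directions}

We first define the groups in which we work. Then we prove two criteria for the equality of classes.

\subsection{The groups}

\begin{defi}
Let $S$ be a variety. The abelian group $\K^G_S$ is generated by the isomorphism classes $[Y,V]$, where $Y$ is a smooth variety over $S$ and $V$ is a vector bundle on $Y$. The relations are:
\begin{enumerate}
\item[(R1)] $[Y,V]=[Y-Z,V]+[Z,V\oplus N_{Z/Y}]$ for a smooth closed subvariety $Z\subset Y$;
\item[(R2)] $[Y,V]=[Y,V'\oplus V'']$ for an exact sequence $0\to V'\to V\to V''\to0$;
\item[(R3)] $[A,V]=[W,V]$ for bundles $V,W$ on $Y$ and a $W$-torsor $A\to Y$.
\end{enumerate}
We abbreviate $[Y,0]$ to $[Y]$.
\end{defi}

Here smooth means smooth over $k$. The group is graded by $\dim Y+\operatorname{rk}V$. A morphism $p$ of base varieties induces a pushforward $p_!$ and, if it is smooth, a pullback $p^*$. A finite \'etale cover $C\to S$ acts by $[Y,V]\mapsto[Y\times_SC,V]$. A vector bundle $W$ on $S$ gives two commuting endomorphisms
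\[
\tau^W[Y,V]=[Y,V\oplus W],\qquad\LL^W[Y,V]=[Y\times_SW,V].
\]
They satisfy the projection formula. They are multiplicative in exact sequences $0\to W'\to W\to W''\to0$, by (R2) and because $W\to W''$ is a $W'$-torsor. For a bundle $W$ on $Y$, relation (R1) gives
\begin{equation}\label{punct}
[W^\times,V]=(\LL^W-\tau^W)[Y,V].
\end{equation}

\begin{lem}\label{nice}
If $G^0$ is a torus, then \textup{(R2)} and \textup{(R3)} follow from \textup{(R1)}.
\end{lem}

\begin{proof}
Over $\bar k$, a smooth variety has a dense affine open subset which is stable under $G^0$ \cite{Su}. Intersect its finitely many conjugates under $G(\bar k)$ and the Galois group. This gives a dense affine open $G$-subvariety. As $G$ is linearly reductive, exact sequences split and torsors under vector bundles are trivial on it. Now use (R1) and induction on the dimension.
\end{proof}

\subsection{Monodromy}
Let $\chi$ be the tautological character of $\mu_n$ or of $\Gm$. For a $G\times\mu_n$-variety $S$, let $\K^{G,n}_S$ be the quotient of $\K^{G\times\mu_n}_S$ by the relations
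\begin{enumerate}
\item[(R4)] $[Y,V\oplus W]=[Y,V\oplus(W\otimes\chi)]$ and $[W,V]=[W\otimes\chi,V]$ for bundles $V,W$ on $Y$.
\end{enumerate}
This is the usual trivialization of linear actions, imposed for the monodromy alone. For a $G$-variety $S$ we let $\mu_n$ act trivially and put $\K^{G,\mh}_S=\varinjlim\K^{G,n}_S$. The transition maps come from $\mu_{cn}\to\mu_n$, $\zeta\mapsto\zeta^c$.

We write $K^G(Y)$ for the Grothendieck group of equivariant vector bundles on a smooth variety $Y$. It agrees with that of equivariant coherent sheaves and has a localization sequence \cite{Th}.

\begin{lem}\label{kclass}
Let $W,W'$ be vector bundles on a smooth variety $Y$. If their classes in $K^G(Y)$ agree, then $\tau^W=\tau^{W'}$ and $\LL^W=\LL^{W'}$ on $\K^G_Y$. The same holds on $\K^{G,n}_Y$ for $G\times\mu_n$-bundles whose classes agree in $K^{G\times\mu_n}(Y)/(1-\chi)$.
\end{lem}

\begin{proof}
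The hypothesis is stable under pullback, so it suffices to evaluate the operators on a class $[Y,V]$. By (R1) and induction on the dimension we may replace $Y$ by any dense open subvariety. Consider equivariant coherent sheaves on $Y$ modulo those with nowhere dense support. They form an abelian category of finite length, and each object is locally free on a dense open subvariety. By the Jordan--H\"older theorem $W$ and $W'$ have the same composition factors in this category. So, after shrinking $Y$, they have filtrations by subbundles with the same quotients up to order. The claim follows by multiplicativity. In the second case the composition factors agree up to twists by powers of $\chi$, and we also use (R4).
\end{proof}

Let $U$ be a smooth variety over $S$ with a vector bundle $V$ and a function $g:U\to\Gm$. Suppose that a split torus $T$ acts on $(U,V)$ over $S$, commuting with $G$, and that $g(tu)=m(t)g(u)$ for a character $m\ne1$. Then $g$ is smooth. If $a$ is a cocharacter of $T$ with $n=\langle m,a\rangle>0$, then $\mu_n$ acts on $g^{-1}(1)$ through $a$. We put
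\[
\langle U,V\rangle=[g^{-1}(1),V]\in\K^{G,\mh}_S,\qquad\langle U\rangle=\langle U,0\rangle .
\]

\begin{lem}\label{cochar}
The class $\langle U,V\rangle$ does not depend on $a$.
\end{lem}

\begin{proof}
Replacing $a$ by a positive multiple corresponds to a transition map. So it suffices to compare two cocharacters with the same $n$. Their difference acts on $g^{-1}(1)$. We are reduced to the following claim. If $G\times\mu_n\times\Gm$ acts on $(Y,V)$ over $S$, then $[Y,V]\in\K^{G,n}_S$ does not change when the $\mu_n$-action is twisted by $\mu_n\subset\Gm$.

Embed $Y$ into $\PP(R)$, and let $R=\bigoplus R_j$ be the decomposition into $\Gm$-weights. By (R1) we may assume that the set $J$ of indices $j$ with nonzero $R_j$-component is the same at all points of $Y$.

If $|J|=1$, then $\Gm$ acts trivially on $Y$. The twist tensors the summand of weight $j$ in $V$ with $\chi^j$, and (R4) applies.

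If $|J|>1$, then $Y$ lies in a torsor over $\prod_{j\in J}\PP(R_j)$ under the torus $\Gm^J/\Gm$. The group $\Gm$ acts through a nontrivial cocharacter of this torus, with kernel $\mu_e$ say. Hence $Y=L^\times$ for a line bundle $L$ on the smooth variety $Y'=Y/\Gm$, and $\Gm$ acts on $L$ with weight $e$. Decomposing under $\mu_e$, we find $V=\bigoplus_{0\le j<e}V_j$, where $V_j$ comes from $Y'$ and has weight $j$. By \eqref{punct} we have $[Y,V]=[L,\bigoplus V_j]-[Y',L\oplus\bigoplus V_j]$. The twist replaces $L$ by $L\otimes\chi^e$ and $V_j$ by $V_j\otimes\chi^j$, so (R4) applies again.
\end{proof}

\section{Two classes attached to a normal crossings divisor}

Throughout this section $Y$ is smooth and $E\subset Y$ is a divisor with normal crossings in the \'etale sense. The group may permute the branches of $E$ through a point. For this reason the usual signs have to be replaced by virtual covers.

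\subsection{Signs}
Let a finite group $\Gamma$ act on a finite set $B$. In the Burnside ring of $\Gamma$ put
\[
\eps(B)=\sum_{l\ge0}(-1)^l\,\bigl[\{\text{surjections }B\to\{1,\dots,l\}\}\bigr].
\]
For a subgroup $\Gamma'$ with $c$ orbits on $B$, the virtual number of $\Gamma'$-fixed points of $\eps(B)$ is $\sum_l(-1)^l\,l!\,S(c,l)=(-1)^c$. Here $S(c,l)$ is the Stirling number of the second kind. Elements of the Burnside ring are determined by their numbers of fixed points. Therefore
\begin{equation}\label{signs}
\eps(\mathrm{pt})=-1,\qquad\eps(B\sqcup B')=\eps(B)\eps(B'),\qquad\sum_{J\subseteq B}\eps(J)=0\ \text{ if }B\ne\emptyset .
\end{equation}
A sum over subsets $J$ means a disjoint union whose summands are permuted by $\Gamma$.

The same formula defines a virtual cover $\eps(B)$ for every finite \'etale cover $B$ of a variety. The identities \eqref{signs} remain valid for covers: take for $\Gamma$ a product of symmetric groups, and twist by the torsor of orderings of the fibers.

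\subsection{The classes}
Let $E^{(r)}$ be the locus where $E$ has exactly $r$ branches, so that $E^{(0)}=Y-E$. The branches form a cover $B\to E^{(r)}$ of degree $r$. \'Etale locally, the normal bundle of $E^{(r)}$ is the sum of the normal lines $N_i$ of the branches $i\in B$. Let $U^{(r)}$ be the open subvariety of this bundle on which all components are nonzero.

Suppose that $f$ is a function on $Y$ with $Y_0\subset E$. Locally $f=u\prod_{i\in B}x_i^{m_i}$, where $u$ is a unit and the $x_i$ define the branches. We call a branch \emph{vertical} if $m_i>0$, and \emph{horizontal} otherwise. The leading term $(v_i)\mapsto u\prod dx_i(v_i)^{m_i}$ is a well defined function $U^{(r)}\to\Gm$. It is homogeneous of degree $\sum m_i$ for the scalar action. So $\langle U^{(r)}\rangle$ is defined over those components of $E^{(r)}$ which have a vertical branch. Put $\omega(B)=-\eps(B)$ if $B$ is nonempty and all its branches are vertical, and $\omega(B)=0$ otherwise.

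\begin{defi}
We set
\[
\lambda(Y,E)=\sum_{r\ge0}\eps(B)[U^{(r)}]\in\K^G_Y,\qquad
\psi(Y,E)=\sum_{r\ge1}\omega(B)\langle U^{(r)}\rangle\in\K^{G,\mh}_{Y_0}.
\]
\end{defi}

We call $E$ \emph{strict} if it is a union of smooth $G$-stable divisors $E_i$, $i\in A$, without common components. In that case let $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I-\bigcup_{j\notin I}E_j$, and let $U_I$ be the part of $U^{(|I|)}$ over $E_I^\circ$. If $E=Y_0$ is strict, then
\begin{equation}\label{strict}
\psi(Y,Y_0)=\sum_{\emptyset\ne I\subseteq A}(-1)^{|I|-1}\langle U_I\rangle .
\end{equation}

\begin{lem}\label{ext}
Let $W,W'$ be vector bundles on $Y$ with the same class in $K^G(Y-E)$. Then $\LL^W\lambda(Y,E)=\LL^{W'}\lambda(Y,E)$ and $\tau^W\psi(Y,E)=\tau^{W'}\psi(Y,E)$.
\end{lem}

\begin{proof}
By Lemma~\ref{kclass} it suffices to show that $[W]-[W']$ is divisible by $1-\chi$ in $K^{G\times\Gm}(U^{(r)})$ for $r\ge1$. Take the deformation to the normal cone of $E^{(r)}$ in $Y-\bigcup_{s>r}E^{(s)}$, with its $\Gm$-action, and remove the closure of $E\times\Gm$. We get a smooth $G\times\Gm$-variety $M$ over $Y\times\aff^1$. Its special fiber is $i:U^{(r)}\hookrightarrow M$, and the complement is $(Y-E)\times\Gm$. By localization $[W]-[W']=i_*\alpha$ on $M$ for some $\alpha$. The conormal bundle of the special fiber is $\chi^{\pm1}$, so $i^*i_*\alpha=(1-\chi^{\pm1})\alpha$.
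\end{proof}

\begin{lem}\label{blowup}
Let $\iota:Z\hookrightarrow Y$ be a smooth closed nowhere dense subvariety which has normal crossings with $E$, and let $N$ be its normal bundle. Let $\pi:Y'\to Y$ be the blow-up along $Z$ and $E'=\pi^{-1}(E\cup Z)$.
\begin{enumerate}
\item[(a)] If $Z\subset E$, then $\pi_!\lambda(Y',E')=\lambda(Y,E)$ and $\pi_{0!}\psi(Y',E')=\psi(Y,E)$.
\item[(b)] If no component of $Z$ lies in $E$, then
\begin{align*}
\pi_!\lambda(Y',E')&=\lambda(Y,E)-\iota_!\LL^N\lambda(Z,E\cap Z),\\
\pi_{0!}\psi(Y',E')&=\psi(Y,E)-\iota_{0!}\tau^N\psi(Z,E\cap Z).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Nothing changes over $Y-Z$. We compare the contributions over the smooth variety $Z_r=Z\cap E^{(r)}$. There $B=B_1\sqcup B_2$, where $B_1$ consists of the branches which contain $Z$. We may assume that the numbers of branches of each type are constant. If $N'$ is the normal bundle of $Z_r$ in $E^{(r)}$, we have an exact sequence
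\[
0\to N'\to N|_{Z_r}\to\textstyle\bigoplus_{i\in B_1}N_i\to0 .
\]
Let $U=U^{(r)}|_{Z_r}$. To treat both classes at once, let $(w,c)$ stand for $(\eps,[U])$ or for $(\omega,\langle U\rangle)$. In the second case we may assume that $B$ has a vertical branch, since otherwise all weights below vanish. By (R1), the contribution before blowing up is $w(B)\tau^{N'}c$.

Let $F=\PP(N)$ be the exceptional divisor. For a line $\ell\in F$ over $Z_r$, let $J\subseteq B_1$ be the set of those $i$ for which $\ell$ maps to zero in $N_i$. The branches of $E'$ at $\ell$ are indexed by $\{F\}\sqcup J\sqcup B_2$. Their normal lines are $\ell$, then $N_i\otimes\ell^{-1}$ for $i\in J$, and $N_i$ for $i\in B_2$.

Work over the cover of $Z_r$ which parametrizes $J$, and let $U'_J$ be the corresponding punctured normal bundle in $Y'$. We use the nonzero vector of $\ell$ to trivialize $\ell$. A point of $U'_J$ then consists of a vector $v\in N^\times$ and vectors $v_i\in N_i^\times$ for $i\in J\sqcup B_2$. The condition on $v$ is that its image in $N_i$, $i\in B_1$, vanishes exactly for $i\in J$. Taking for $v_i$ the image of $v$ when $i\in B_1-J$, we obtain a morphism
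\[
U'_J\longrightarrow U .
\]
For $J\ne B_1$ it is an $N'$-torsor, and for $J=B_1$ it is the bundle $(N')^\times$. It respects the leading terms of $f$, as one sees from the substitution $x_i=x_Fx_i'$ for $i\in B_1$. The scalar action on $U'_J$ has weight $1$ on $N'$, weight $2$ on $v_i$ for $i\in J$, and weight $1$ on the other $v_i$. By (R3), (R4), \eqref{punct} and Lemma~\ref{cochar}, the class of $U'_J$ is therefore $\LL^{N'}c$ for $J\ne B_1$, and $(\LL^{N'}-\tau^{N'})c$ for $J=B_1$. So the contribution after blowing up minus the contribution before is
\begin{equation}\label{diff}
\Bigl(\sum_{J\subseteq B_1}w(\{F\}\sqcup J\sqcup B_2)\Bigr)\LL^{N'}c-\bigl(w(\{F\}\sqcup B)+w(B)\bigr)\tau^{N'}c .
\end{equation}

In case (a) we have $B_1\ne\emptyset$. For $w=\eps$ both coefficients vanish by \eqref{signs}. Let $w=\omega$. If $B_1$ has no vertical branch, then $F$ is horizontal and all weights in \eqref{diff} vanish. Otherwise $F$ is vertical, and $\omega(\{F\}\sqcup B)=-\omega(B)$. The first coefficient is then a multiple of $\sum_J\eps(J)$, where $J$ runs over the subsets of the nonempty set of vertical branches in $B_1$. It vanishes by \eqref{signs}.

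In case (b) we have $B_1=\emptyset$ and $N'=N$, and $F$ is horizontal. Moreover $U$ is the punctured normal bundle of $Z_r$ in $Z$. So \eqref{diff} equals $-\eps(B)\LL^Nc$ for $w=\eps$, and $-\omega(B)\tau^Nc$ for $w=\omega$. Now sum over $r$.
\end{proof}

\begin{lem}\label{affine}
Let $0\to W\to\widetilde W\to\reg\to0$ be an exact sequence on $Y$. Let $q:P=\PP(\widetilde W)\to Y$ be the projection and $E'=q^{-1}(E)\cup\PP(W)$. Then
\[
q_!\lambda(P,E')=\tau^W\lambda(Y,E),\qquad q_{0!}\psi(P,E')=\LL^W\psi(Y,E).
\]
\end{lem}

\begin{proof}
The complement of $\PP(W)$ is a $W$-torsor. So the strata outside $\PP(W)$ contribute $\LL^W\lambda(Y,E)$ and $\LL^W\psi(Y,E)$, respectively. The divisor $\PP(W)$ is horizontal and contributes nothing to $\psi$. Its normal bundle is $\reg(1)$, and $\reg(1)^\times\cong W^\times$. By \eqref{punct} and \eqref{signs} it contributes $-(\LL^W-\tau^W)\lambda(Y,E)$ to $\lambda$.
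\end{proof}

\section{The relative dual and the nearby cycle morphism}

Let $Y$ be a smooth variety over $S$. A \emph{model} of $Y$ is a smooth variety $\overline Y$, projective over $S$, which contains $Y$ as the complement of a normal crossings divisor $E$. We need two facts about models.

First, models exist, and any two are dominated by a third. We can arrange that finitely many given bundles and subbundles on $Y$ extend to the model. To see this, induce them by a morphism to a product of flag varieties of representations. Take the closure of $Y$ in the product of $S$, $\PP(R)$ and these flag varieties, and apply functorial resolution of singularities \cite{Ko}. Functorial embedded resolution also lets us make $E$ strict. Likewise, for a smooth closed $Z\subset Y$ we can make the closure of $Z$ smooth and in normal crossings position with $E$.

Second, let $\overline Y{}'\to\overline Y$ be a morphism of models. It is projective and birational with smooth target, so it has a relatively ample exceptional divisor, which can be taken $G$-stable. Hence it is the blow-up of an invariant ideal which is trivial on $Y$. By weak factorization \cite[Section 1.2 and Theorem 1.3.3]{AT}, the two models are joined by a chain of models over $\overline Y$. Each step is a blow-up or blow-down along a smooth center which lies in the boundary and has normal crossings with it. The factorization is functorial for smooth surjective morphisms. Applying this to the action and the projection $G\times\overline Y\to\overline Y$ shows that it is equivariant.

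\begin{prop}\label{exist}
\leavevmode
\begin{enumerate}
\item[(a)] For every variety $S$ there is a unique endomorphism $\DD_S$ of $\K^G_S$ such that $\DD_S[Y,V]=[V]$ whenever $Y$ is projective over $S$.
\item[(b)] For every function $f$ on a variety $X$ there is a unique morphism
\[
\Psi_f:\K^G_X\longrightarrow\K^{G,\mh}_{X_0}
\]
with the following values for projective $p:Y\to X$. If $Y_0=Y$, then $\Psi_f[Y,V]=0$. If $Y_0$ is a normal crossings divisor, then $\Psi_f[Y,V]=p_{0!}\tau^V\psi(Y,Y_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
A class $[Y,V]$ differs from the class of a model, with an extension of $V$, by classes supported on varieties of smaller dimension. By induction the classes named in (a) generate, and so do those named in (b). This gives uniqueness.

Let $p:\overline Y\to S$ be a model of $Y$ with boundary $E$, on which $V$ has an extension $\overline V$. We put
\begin{equation}\label{defD}
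\DD_S[Y,V]=p_!\,\LL^{\overline V}\lambda(\overline Y,E).
\end{equation}
We define $\Psi_f$ as the restriction $\K^G_X\to\K^G_{X-X_0}$ followed by
\begin{equation}\label{defPsi}
[Y,V]\longmapsto p_{0!}\,\tau^{\overline V}\psi(\overline Y,E).
\end{equation}
Here $Y$ lies over $X-X_0$ and $\overline Y$ is a model over $X$, so that $\overline Y_0\subset E$. These formulas take the required values.

By weak factorization and Lemma~\ref{blowup}(a), the right hand sides do not change when we pull $\overline V$ back to a dominating model. By Lemma~\ref{ext} they depend only on the class of $V$ in $K^G(Y)$. So they are independent of all choices and respect (R2).

Consider (R1). It is clear if $Z$ is a union of components of $Y$, so let $Z$ be nowhere dense. Choose $\overline Y$ such that the closure $\overline Z$ is smooth and has normal crossings with $E$. Then $\overline Z$ is a model of $Z$, and the blow-up of $\overline Y$ along $\overline Z$ is a model of $Y-Z$. The relation now follows from Lemma~\ref{blowup}(b).

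Consider (R3). The torsor $A$ corresponds to an exact sequence $0\to W\to\widetilde W\to\reg\to0$. Choose $\overline Y$ such that $V$, $\widetilde W$ and the subbundle $W$ extend. The extended quotient is a line bundle which is trivial on $Y$, and we tensor the sequence with its inverse. The projectivization of the middle term is then a model of $A$. By Lemma~\ref{affine}, the values on $[A,V]$ are
\[
p_!\,\LL^{\overline V}\tau^{\overline W}\lambda(\overline Y,E)\qquad\text{and}\qquad p_{0!}\,\tau^{\overline V}\LL^{\overline W}\psi(\overline Y,E).
\]
The split extension of $\reg$ by $\overline W$ gives the same values on $[W,V]$.
\end{proof}

For smooth $X$ we call $\psi_f=\Psi_f[X]$ the \emph{motivic nearby fiber}.

\begin{listprop}\label{props}
Both $\DD$ and $\Psi_f$ commute with projective pushforward and with smooth pullback.

For a vector bundle $W$ on the base we have
\[
\DD\tau^W=\LL^W\DD,\qquad\DD\LL^W=\tau^W\DD,\qquad\Psi_f\tau^W=\tau^W\Psi_f,\qquad\Psi_f\LL^W=\LL^W\Psi_f .
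\]

The endomorphism $\DD$ is an involution. It induces involutions of $\K^{G,n}_S$ and $\K^{G,\mh}_S$.
\end{listprop}

\begin{proof}
Models are preserved by projective pushforward and smooth pullback. The identities for $\tau^W$ are visible in \eqref{defD} and \eqref{defPsi}. Those for $\LL^W$ were obtained in the verification of (R3). For $p:Y\to S$ projective we get
\[
\DD^2[Y,V]=p_!\DD\LL^V[Y]=p_!\tau^V[Y]=[Y,V].
\]

Now apply the construction to $G\times\mu_n$. Extending $W$ to a model $p:\overline Y\to S$, we see that the relations (R4) span the images of the operators $p_!(\tau^W-\tau^{W\otimes\chi})$ and $p_!(\LL^W-\LL^{W\otimes\chi})$. These operators are exchanged by $\DD$. Compatibility with the transition maps follows from Proposition~\ref{exist}(a).
\end{proof}

\section{Smooth completions}

In this section we rewrite \eqref{strict} in terms of smooth varieties which are projective over the zero locus. Bittner \cite[Section 5]{Bi2} completes the cyclic covers of the strata by normalization, which produces toric singularities. We complete the $U_I$ themselves, using one fan for all $I$, so that the boundaries cancel.

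\begin{prop}\label{completion}
Let $Y$ be smooth of pure dimension $d$, and let $f$ be a function with divisor $\sum_{i\in A}m_iE_i$, where $m_i>0$ and $Y_0=\bigcup E_i$ is strict. Then there are smooth $G\times\mh$-varieties $Z_I$ of pure dimension $d-1$, projective over $E_I$, such that
\[
\psi(Y,Y_0)=\sum_{\emptyset\ne I\subseteq A}(-1)^{|I|-1}[Z_I]\quad\text{in }\K^{G,\mh}_{Y_0}.
\]
\end{prop}

\begin{proof}
Let $P\to Y$ be the fiber product of the $\reg(E_i)^\times$, and let $s_i$ be the canonical section of $\reg(E_i)$. The torus $T=\Gm^A$ acts on $P$ by $t\cdot(v_i)=(t_i^{-1}v_i)$. The functions $x_i=s_i/v_i$ define a $T$-equivariant morphism $x:P\to\aff^A$, which is smooth by the normal crossings condition. We have $f=u\,x^m$ for a unit $u$ on $P$, where $x^m=\prod x_i^{m_i}$. The subvariety
\begin{equation}\label{UJ}
\{v\in P\mid x_i(v)=0\text{ for }i\in J,\ x_j(v)=1\text{ for }j\notin J\}
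\end{equation}
is $U_J$, and $u$ restricts to the leading term of $f$ on it.

Choose a smooth projective complete fan $\Sigma$ in the hyperplane
\[
\{a\in\R^A\mid\textstyle\sum m_ia_i=0\}
\]
which refines the decomposition by the hyperplanes $a_i=0$. For $\sigma\in\Sigma$, let $\sigma_+$ and $\sigma_-$ be the sets of indices $i$ for which $a_i$ is positive, respectively negative, on the relative interior of $\sigma$. Since all $m_i$ are positive, both sets are nonempty if $\sigma\ne0$.

For $I\ne\emptyset$ let $\Sigma_I=\{\sigma\in\Sigma\mid\sigma_-\subseteq I\}$. Let $X(\Sigma_I)$ be the corresponding smooth quasi-projective toric variety for the torus $T$, with trivial $G$-action. The characters $z_j$ for $j\notin I$, together with $z^m$, define a morphism
\[
X(\Sigma_I)\longrightarrow\aff^{A-I}\times\Gm .
\]
It is proper, because the support of $\Sigma_I$ is the full preimage of the cone of the target. Put
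\[
Q_I=\{(v,z)\in P|_{E_I}\times X(\Sigma_I)\mid x_j(v)=z_j\text{ for }j\notin I\}/T,
\]
where $T$ acts diagonally and hence freely. The variety in braces is smooth over $X(\Sigma_I)$, so $Q_I$ is smooth of pure dimension $d$. The unit $g=u(v)z^m$ descends to $Q_I$. The resulting morphism $Q_I\to E_I\times\Gm$ is proper, since after pullback to $P|_{E_I}\times\Gm$ it is a base change of the toric morphism above.

The subtorus $\Gm^I\subset T$ acts on $Q_I$ through the factor $z$, and $g$ has weight $m$. Hence $Z_I=g^{-1}(1)$ is smooth of pure dimension $d-1$ and projective over $E_I$. With the $\mh$-action given by the diagonal cocharacter of $\Gm^I$, we have $[Z_I]=\langle Q_I\rangle$.

The torus orbits $O_\sigma$, $\sigma\in\Sigma_I$, induce a stratification of $Q_I$. For $j\notin I$, the function $z_j$ vanishes on $O_\sigma$ if $j\in\sigma_+$, and is invertible there otherwise. So the stratum of $\sigma$ is
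\[
O_{J,\sigma}=\{(v,z)\in P|_{E_J^\circ}\times O_\sigma\mid x_j(v)=z_j\text{ for }j\notin J\}/T,\qquad J=I\cup\sigma_+ .
\]
Its normal bundle $N_\sigma$ is obtained by descent from the normal bundle of $O_\sigma$. The variety $O_{J,\sigma}$, the bundle $N_\sigma$ and the function $g$ depend only on $(J,\sigma)$, not on $I$. The action of $\Gm^I$ on them extends to an action of $\Gm^J$ which does not depend on $I$ either. By Lemma~\ref{cochar}, the class $\langle O_{J,\sigma},N_\sigma\rangle$ depends only on $(J,\sigma)$.

A pair $(J,\sigma)$ with $\sigma_+\cup\sigma_-\subseteq J$ occurs in $Q_I$ exactly if $J-\sigma_+\subseteq I\subseteq J$. So (R1) yields
\[
\sum_{I\ne\emptyset}(-1)^{|I|-1}[Z_I]=\sum_{J\ne\emptyset}\ \sum_{\sigma_+\cup\sigma_-\subseteq J}\langle O_{J,\sigma},N_\sigma\rangle\sum_{J-\sigma_+\subseteq I\subseteq J}(-1)^{|I|-1}.
\]
Note that $J-\sigma_+$ is never empty here. If $\sigma\ne0$, then $\sigma_+\ne\emptyset$ and the innermost sum vanishes. If $\sigma=0$, then $I=J$ and $N_\sigma=0$. Normalizing $z=1$ identifies $O_{J,0}$ with \eqref{UJ} and $g$ with $u$. The action of $\Gm^J$ becomes the scaling of the normal vectors. What remains is therefore \eqref{strict}.
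\end{proof}

\section{The dual of the motivic nearby fiber}

\begin{thm}\label{main}
Let a linear algebraic group $G$ act on a variety $X$, and let $f$ be an invariant function on $X$. Then
\[
\DD_{X_0}\Psi_f=\Psi_f\DD_X:\ \K^G_X\longrightarrow\K^{G,\mh}_{X_0}.
\]
If $X$ is smooth of pure dimension $d$, there are smooth $G\times\mh$-varieties $Z^+$ and $Z^-$, of pure dimension $d-1$ or empty and projective over $X_0$, such that
\[
\psi_f=[Z^+]-[Z^-].
\]
In particular $\DD_{X_0}\psi_f=\psi_f$.
\end{thm}

\begin{proof}
Suppose first that $X$ is smooth of pure dimension $d$. Choose a model $Y$ of $X-X_0$ over $X$ with strict boundary. The boundary is $Y_0$. After splitting the $E_i$ into stable pieces, we may assume that $f$ has constant order along each of them. By \eqref{defPsi}, $\psi_f$ is the pushforward of $\psi(Y,Y_0)$. So Proposition~\ref{completion} gives the claim, with $Z^+$ the disjoint union of the $Z_I$ for $|I|$ odd and $Z^-$ that for $|I|$ even.

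In general $\K^G_X$ is generated by the classes $p_!\tau^V[Y]$, where $Y$ is smooth and equidimensional and $p:Y\to X$ is projective. Write $\psi_Y$ for the nearby fiber of $f$ on $Y$. We have just seen that $\DD\psi_Y=\psi_Y$. By the List~\ref{props},
\[
\DD\Psi_f\,p_!\tau^V[Y]=p_{0!}\LL^V\DD\psi_Y=p_{0!}\LL^V\psi_Y=\Psi_f\,p_!\LL^V[Y]=\Psi_f\DD\,p_!\tau^V[Y].\qedhere
\]
\end{proof}

In general one variety does not suffice. For $f=xy$ on $\aff^2$, the fiber of $\psi_f$ at the origin is $-[\Gm]$.

\begin{rem}\label{glue}
A class in $\K^G_S$ is the sum of its restriction to an open subvariety and a class supported on the complement. Hence these groups form a sheaf for covers by stable open subsets, and so do the groups $\K^{G,\mh}_S$. Since $\DD$ and $\Psi_f$ commute with restriction, they extend to every base which is covered by stable quasi-projective open subsets, and they still commute. This includes all good actions of finite groups in the sense of \cite{Bi2}.
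\end{rem}

\begin{rem}\label{family}
As in \cite{GLM}, the monodromy can be recorded by a morphism to $\Gm$. Send a $G\times\mu_n$-variety $Y$ to $(Y\times\Gm)/\mu_n$, where $\zeta(y,s)=(\zeta y,\zeta^{-1}s)$, and map it to $\Gm$ by $s^n$. As $s$ trivializes $\chi$, this defines a morphism $\K^{G,\mh}_S\to\K^G_{S\times\Gm}$. It preserves projectivity over the base, so it commutes with $\DD$. If $G^0$ is a torus, we thus get a version of Theorem~\ref{main} in groups which are defined by (R1) alone.
\end{rem}

We now forget the bundles. Divide $\K^G_S$ by the relations $[Y,V]=[Y]$. The quotient is the Grothendieck group of $G$-varieties over $S$ with the scissor relations and (R3). If $G^0$ is a torus, only the scissor relations are present. Let $\N^G_S$ be its localization at the operators $\LL^R$ for all representations $R$ of $G$. Define $\N^{G,\mh}_S$ from $\K^{G,\mh}_S$ in the same way.

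A bundle $W$ on a smooth variety is a quotient of some $R'\otimes\reg(-N)$, which is a subbundle of $R'\otimes R^{\otimes N}\otimes\reg$. So $\LL^W$ becomes invertible, and we write $\LL^{-W}$ for its inverse. By (R4) the same is true for $G\times\mu_n$-bundles.

\begin{cor}\label{local}
The groups $\N^G_S$ and $\N^{G,\mh}_S$ have a unique involution $\D_S$ such that $\D_S\LL^R=\LL^{-R}\D_S$ for all representations $R$ and
\[
\D_S[Y]=p_!\,\LL^{-T_Y}[Y]
\]
for $Y$ smooth and $p:Y\to S$ projective. The morphism $\Psi_f$ induces a morphism $\N^G_X\to\N^{G,\mh}_{X_0}$, and
\[
\D_{X_0}\Psi_f=\LL\,\Psi_f\D_X .
\]
If $X$ is smooth, then $\D_{X_0}\psi_f=\LL\cdot\LL^{-T_X}\psi_f$.
\end{cor}

\begin{proof}
Uniqueness is clear. For $p:Y\to S$ put
\[
\rho[Y,V]=[Y],\qquad\rho'[Y,V]=p_!\,\LL^{-(T_Y\oplus V)}[Y].
\]
Both maps from $\K$ to $\N$ respect the relations. For $\rho'$ this follows from the exact sequences for $T_Y|_Z$ in (R1) and for $T_A$ in (R3). We have $\rho'\LL^W=\rho'$ and $\rho'\tau^W=\LL^{-W}\rho'$.

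By \eqref{defD}, $\rho'\DD[Y,V]$ does not depend on $V$. Also $\rho'\DD\LL^W=\LL^{-W}\rho'\DD$. So there is an endomorphism $\D$ of $\N$ with $\D\rho=\rho'\DD$ and $\D\LL^W=\LL^{-W}\D$. It has the stated values and commutes with projective pushforward. It follows that it is an involution. In the same way $\Psi_f$ descends, by \eqref{defPsi} and the List~\ref{props}.

We claim that $\rho'\Psi_f=\LL\Psi_f\rho'$. Consider \eqref{defPsi}. Every variety occurring in $\psi(\overline Y,E)$ is \'etale over a level set of the leading term on some $U^{(r)}$. The bundle $T_{U^{(r)}}$ is an extension of the tangent bundle of $E^{(r)}$ by its normal bundle twisted by $\chi$. Hence the tangent bundle of the level set has class $[T_{\overline Y}]-1$ modulo $1-\chi$. By Lemma~\ref{kclass},
\[
\rho'\Psi_f[Y,V]=\LL\,p_{0!}\,\LL^{-(T_{\overline Y}\oplus\overline V)}\rho\,\psi(\overline Y,E)=\LL\,\Psi_f\rho'[Y,V].
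\]
This proves the claim. Now Theorem~\ref{main} gives
\[
\D\Psi_f\rho=\rho'\DD\Psi_f=\rho'\Psi_f\DD=\LL\Psi_f\rho'\DD=\LL\Psi_f\D\rho .
\]
The identity extends to the localization. The last assertion is its value on $[X]$.
\end{proof}

In \cite[Section 8]{Bi2} the field is algebraically closed and the group has the form $H\times H'\times\mh^l$. Here $H$ and $H'$ are finite, $H$ acts freely on $X$, and the other factors act trivially.

\begin{cor}\label{question}
For these groups, the duality and the nearby cycle morphism $\Psi_f:\M^G_X\to\M^{G\times\mh}_{X_0}$ of \cite{Bi2} satisfy $\D_{X_0}\Psi_f=\LL\Psi_f\D_X$.
\end{cor}

\begin{proof}
By passing to the limit we may assume that $G$ is finite. The statement is local, so we may assume that $X$ is quasi-projective. In Bittner's groups an affine bundle of rank $r$ has $\LL^r$ times the class of its base. We therefore have surjections $\N^G_X\to\M^G_X$ and $\N^{G,\mh}_{X_0}\to\M^{G\times\mh}_{X_0}$. They are compatible with the dualities, since $\LL^{-T_Y}$ becomes $\LL^{-\dim Y}$.

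The level set $U_I(1)$ which represents $\langle U_I\rangle$ is a $\Gm^{|I|-1}$-torsor over the cyclic cover $\widetilde{E_I^\circ}$ of $E_I^\circ$, see \cite[Section 2]{Bi2}. So \eqref{strict} becomes $\sum_I(1-\LL)^{|I|-1}[\widetilde{E_I^\circ}]$, which is the equivariant nearby fiber of \cite[Section 7]{Bi2}. Hence the surjections are compatible with $\Psi_f$, and Corollary~\ref{local} applies.
\end{proof}

\section{Two counterexamples}

We end by showing that the relations beyond (R1) cannot be dropped. Here $k$ is algebraically closed.

\begin{prop}
Consider the groups defined by \textup{(R1)} alone. They admit, for every base $S$, an endomorphism as in Proposition~\ref{exist}\textup{(a)} if and only if $G^0$ is a torus.
\end{prop}

\begin{proof}
One direction follows from Lemma~\ref{nice}. If $G^0$ is not a torus, then $G$ contains a copy of $\Ga$. Take $S=G/\Ga$. Passing to the fiber over the base point, we may assume that $G=\Ga$ and that $S$ is a point.

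Let $P$ be $\PP^1$ with the action by translations, and let $Q$ be $\PP^1$ with the trivial action. The map $(a,y)\mapsto(a,y-a)$ is an isomorphism $(P-\infty)\times P\cong(P-\infty)\times Q$. The action on the tangent line at $\infty$ is trivial, so (R1) gives
\[
[P\times P]-[P,\reg]=[P\times Q]-[Q,\reg].
\]
If $\DD$ existed, we would get $[P\times P]-[P\times\aff^1]=[P\times Q]-[Q\times\aff^1]$. The map $[Y,V]\mapsto[Y^{\Ga}]$ to the Grothendieck ring of varieties respects (R1). It sends this identity to $1-\LL=1-\LL^2$, which is false.
\end{proof}

For the second example $G$ is trivial. We use the Grothendieck group of $\mh$-varieties over $X_0$ with the scissor relations only. One may invert the classes of all representations of $\mh$ without affecting the argument.

\begin{prop}
It is impossible to attach to every function $f$ on a smooth surface $X$ a class $\psi_f$ in this group such that the following hold.
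\begin{enumerate}
\item The class is compatible with pullback along open immersions.
\item We have $\psi_f=\pi_{0!}\psi_{f\pi}$ if $\pi$ is the blow-up of a point of $X_0$.
\item If $X_0$ is a smooth curve $E_i$, then $\psi_f$ is the class of the level set $U_{\{i\}}(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ and $b$ be the fibers at the origin of $\psi_{xy}$ and $\psi_{x^2y}$ on $\aff^2$. Blowing up the origin for $f=x$ gives $1=\LL+a$. Blowing up the origin for $f=xy$ gives $a=[C]+2b$, where $C=\{z^2v=1\}$ carries the free $\mu_2$-action $z\mapsto-z$. Taking $\mh$-fixed loci, we find that $1-\LL$ is divisible by $2$ in $K_0(\mathit{Var}_k)[\LL^{-1}]$. The virtual Poincar\'e polynomial shows that it is not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} D. Abramovich and M. Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory \textbf{13} (2019), 379--424; arXiv:1606.08414.

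\bibitem{Bi1} F. Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. \textbf{140} (2004), 1011--1032.

\bibitem{Bi2} F. Bittner, \emph{On motivic zeta functions and the motivic nearby fiber}, Math. Z. \textbf{249} (2005), 63--83; arXiv:math/0307033.

\bibitem{Bu} C. Bu, \emph{A motivic integral identity for $(-1)$-shifted symplectic stacks}, arXiv:2405.10092.

\bibitem{Bur} A. Burke, \emph{Involution on the graded Grothendieck ring of varieties and $\mathbb D$-singularities}, arXiv:2508.17587.

\bibitem{DL} J. Denef and F. Loeser, \emph{Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics, Vol.~I (Barcelona, 2000), Progr. Math. 201, Birkh\"auser, 2001, 327--348.

\bibitem{GLM} G. Guibert, F. Loeser and M. Merle, \emph{Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. \textbf{132} (2006), 409--457.

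\bibitem{GZ} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez, \emph{Grothendieck ring of varieties with finite groups actions}, arXiv:1706.00918.

\bibitem{Ho} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017), 197--279.

\bibitem{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem{KT} A. Kresch and Yu. Tschinkel, \emph{Equivariant birational types and Burnside volume}, arXiv:2007.12538.

\bibitem{NO} J. Nicaise and J. C. Ottem, \emph{A refinement of the motivic volume, and specialization of birational types}, arXiv:2004.08161.

\bibitem{NS} J. Nicaise and E. Shinder, \emph{The motivic nearby fiber and degeneration of stable rationality}, Invent. Math. \textbf{217} (2019), 377--413.

\bibitem{PS} C. A. M. Peters and J. H. M. Steenbrink, \emph{Hodge number polynomials for nearby and vanishing cohomology}, arXiv:math/0511160.

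\bibitem{Su} H. Sumihiro, \emph{Equivariant completion}, I and II, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28, and \textbf{15} (1975), 573--605.

\bibitem{Th} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton University Press, 1987, 539--563.

\end{thebibliography}
\end{document}
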